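\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\title{Schr\"odinger Operators on Arbitrary and Random Metric Trees
with Long Range Potentials:\\ Classification of the Weak Coupling Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a rooted metric tree of dimension $d$, with no symmetry
assumed, and let $V$ decay like $|x|^{-\gamma}$, where
$1<\gamma<\min\{d,2\}$. We determine, up to a constant rescaling of
$\alpha$, all the ways in which an eigenvalue of $-\Delta-\alpha V$ can
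tend to zero as $\alpha\to0+$. Regular trees give the weakest possible
binding. The critical Galton--Watson tree and the uniform spanning tree of
$\mathbb Z^2$ give the strongest. For these random trees we prove that
every eigenvalue, properly rescaled, converges in distribution.
\end{abstract}

\section{Introduction}

A weak attractive potential in low dimension always binds, and the size
of the binding energy reflects the geometry at large distances. On the
line, the ground state energy of $-\Delta-\alpha V$ is of order $\alpha^2$
if $V$ decays quickly, as shown by Simon \cite{simon}. Klaus \cite{klaus}
treated slowly decaying $V$ and found that the order changes when $V$ is no
longer integrable.

Metric trees give access to non-integer dimensions. A tree has dimension
$d$ if it has about $t^{d-1}$ points at distance $t$ from the root. It is
regular if its branching depends only on that distance. Write
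$-E_1(\alpha)$ for the ground state energy. For regular trees with $d<2$ and
short range potentials, Kova\v r\'\i k \cite{kov} proved that $E_1(\alpha)$
is of order $\alpha^{2/(2-d)}$. For potentials decaying like
$|x|^{-\gamma}$, Ekholm, Enblom and Kova\v r\'\i k \cite{eek} obtained
\begin{equation}\label{eq:eek}
E_1(\alpha)\asymp
\begin{cases}
\alpha^{\frac2{2-\gamma}},&1<\gamma<d\le2,\\
|\alpha\log\alpha|^{\frac2{2-\gamma}},&1<\gamma=d<2.
\end{cases}
\end{equation}
Both papers use regularity to pass to an operator on the half-line. The
eigenvalue estimates of \cite{efk}, and most of those of \cite{fk}, also
concern regular trees.

The question behind these works is how the growth of the tree and the decay
of the potential together govern weak coupling. Here we answer it for
arbitrary trees in the long range regime $1<\gamma<\min\{d,2\}$. Theorem
\ref{thm:main} gives a necessary and sufficient condition for a function to
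be the weak coupling law of a tree of dimension $d$. In particular, a power
law $\alpha^\beta$ occurs exactly when
\[
\frac{d+1}{d+1-\gamma}\le\beta\le\frac2{2-\gamma}.
\]
For trees without leaves, the left endpoint is replaced by
$2d/(d+1-\gamma)$. So the first law in \eqref{eq:eek} is an extreme case,
and its independence of $d$ is an effect of symmetry.

Two of the most studied random trees lie at the opposite extreme. For them
we obtain more than the order of magnitude. Theorem \ref{thm:random}
identifies the limit in distribution of every rescaled eigenvalue. We know
of no earlier weak coupling result on these trees.

Section \ref{sec:prelim} contains the definitions. In Section
\ref{sec:estimates} we prove the restrictions that hold on every tree, and
in Section \ref{sec:construction} we show that there are no others. Section
\ref{sec:random} treats random trees, using a continuity theorem that is
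proved in the Appendix.

The arguments are variational, and two ideas come from the study of random
walks. The number $d+1$ is the largest walk dimension compatible with volume
growth $r^d$, by Barlow, Coulhon and Grigor'yan \cite{bcg} and Barlow
\cite{barlow}. Lemma \ref{lem:basic}(i) is the standard resistance estimate
behind this fact. The Appendix is a spectral counterpart of the invariance
principles of \cite{alw2,croydon} and follows the usual scheme of Mosco
convergence.

\section{Main Results}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if
$f\lesssim g\lesssim f$. For functions of $\alpha$, all relations are meant
for sufficiently small $\alpha>0$. Two such functions are called
\emph{equivalent} if, for some $C\ge1$,
\[
f(\alpha/C)\le g(\alpha)\le f(C\alpha).
\]
When $f$ is a positive power of $\alpha$, this just means $f\asymp g$.

Throughout, $d>1$, and $V$ is a measurable function with
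\[
V(t)\asymp(1+t)^{-\gamma},\qquad t\ge0 .
\]
Let $-E_1(\alpha)\le-E_2(\alpha)\le\dots$ be the negative eigenvalues of
$-\Delta-\alpha V(|x|)$ on $\Gamma$. If there are fewer than $k$ of them, we
put $E_k(\alpha)=0$. Let $\C_1$ be the class of all metric trees of
dimension $d$, and let $\C_2$ consist of those without leaves. Set
\[
\beta_1=\frac{d+1}{d+1-\gamma},\qquad\beta_2=\frac{2d}{d+1-\gamma}.
\]

\begin{thm}\label{thm:main}
Let $1<\gamma<\min\{d,2\}$, $k\ge1$ and $p\in\{1,2\}$. A function is
equivalent to $E_k$ for some $\Gamma\in\C_p$ if and only if it is equivalent
to a function $e$ with the following two properties:
\begin{enumerate}[{\normalfont(i)}]
\item $\alpha^{-p}e(\alpha)$ is non-decreasing;
\item $\alpha^{\frac2{2-\gamma}}\lesssim e(\alpha)\lesssim\alpha^{\beta_p}$.
\end{enumerate}
\end{thm}

The strongest possible binding can be found for every $\gamma>1$. Let
$A(r)=\int_0^r(1+t)^{d-1-\gamma}\,dt$, and define the length
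$\rho=\rho(\alpha)$ by $\alpha\rho A(\rho)=1$. Then
\[
\rho^{-1}\asymp
\begin{cases}
\alpha^{\frac1{d+1-\gamma}},&\gamma<d,\\
|\alpha\log\alpha|,&\gamma=d,\\
\alpha,&\gamma>d.
\end{cases}
\]

\begin{thm}\label{thm:extreme}
Let $\gamma>1$. Then $E_1\lesssim\rho^{-(d+1)}$ on every tree in $\C_1$, and
$E_1\lesssim\rho^{-2d}$ on every tree in $\C_2$. Each class contains a tree,
independent of $\gamma$, on which the reverse bound also holds.
\end{thm}

We turn to random trees. The notion of a scaling limit is made precise in
Definition \ref{def:limit}. It covers the critical Galton--Watson tree
conditioned to survive, with $d=2$, and the uniform spanning tree of
$\mathbb Z^2$, with $d=8/5$. On the limit tree $\T$, let $-\lambda_k^0$ be
the eigenvalues of $-\Delta-|x|^{-\gamma}$, and let $-\lambda_k^1$ be those
with a Dirichlet condition at the root.

\begin{thm}\label{thm:random}
Let $\Gamma$ be a random metric tree with a scaling limit $\T$ of dimension
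$d$. Assume that $t^\gamma V(t)\to1$ as $t\to\infty$. Then, as
$\alpha\to0+$:
\begin{enumerate}[{\normalfont(i)}]
\item If $0<\gamma<d$, then $\alpha^{-\beta_1}E_k(\alpha)\to\lambda_k^0$ for
all $k\ge1$.
\item If $d\le\gamma<d+1$, then
$\alpha^{-\beta_1}E_{k+1}(\alpha)\to\lambda_k^1$ for all $k\ge1$.
\item If $\gamma\ge d$, then $\rho^{d+1}E_1(\alpha)$ and its reciprocal are
bounded in probability.
\end{enumerate}
In {\normalfont(i)} and {\normalfont(ii)} the convergence is in
distribution, jointly in $k$. All the limits lie in $(0,\infty)$ almost
surely.
\end{thm}

\begin{rem}
The ground state on the two random trees therefore has the following order.
\[
\begin{array}{l|c|ccc}
 & d & \gamma<d & \gamma=d & \gamma>d\\ \hline
\text{Galton--Watson tree} & 2 & \alpha^{3/(3-\gamma)}
 & |\alpha\log\alpha|^{3} & \alpha^{3}\\
\text{uniform spanning tree} & 8/5 & \alpha^{13/(13-5\gamma)}
 & |\alpha\log\alpha|^{13/5} & \alpha^{13/5}
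\end{array}
\]
For $\gamma\ge d$ the ground state separates from the other eigenvalues, as
it does on the line \cite{klaus}. In that range Theorem \ref{thm:extreme}
gives the extreme laws, but we do not classify the intermediate ones.
\end{rem}

\section{Spectral Theory on Metric Trees}\label{sec:prelim}

\subsection{Metric Trees}

A metric tree $\Gamma$ has a root $o$ and is always assumed to be unbounded.
We write $|x|=\dist(o,x)$ and $B_r=\{|x|<r\}$, and we assume that each $B_r$
meets finitely many edges. The total length of $B_r$ is denoted by $|B_r|$.

\begin{defn}
The tree $\Gamma$ has \emph{dimension} $d$ if
\[
g(t):=\#\{x\in\Gamma:|x|=t\}\asymp(1+t)^{d-1},\qquad t\ge0.
\]
It has \emph{no leaves} if each of its points lies on a half-line starting
at $o$.
\end{defn}

The trees considered in \cite{eek} are regular members of $\C_2$.

\subsection{The Schr\"odinger Operator on $\Gamma$}

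It suffices to consider real functions. For $u$ continuous on $\Gamma$ and
absolutely continuous on the edges, put
\[
D[u]=\int_\Gamma u'^2\,dx,\qquad M[u]=\int_\Gamma u^2\,dx .
\]
We omit the argument when it is $u$, and write $V$ for $V(|x|)$. The
operator $-\Delta-\alpha V$ is given by the form $D-\alpha\int Vu^2$ on
$H^1(\Gamma)=\{D+M<\infty\}$. Its negative spectrum is discrete, because $V$
is bounded and vanishes at infinity. By the min-max principle,
\begin{equation}\label{eq:mono}
\alpha^{-1}E_k(\alpha)\quad\text{is non-decreasing.}
\end{equation}
We will often use the cut-off function $\chi(t)=\min\{1,(2-t)_+\}$, and the
exponents $\sigma_1=\gamma$ and $\sigma_2=2\gamma-2$.

\begin{lem}\label{lem:basic}
Let $u\in H^1(\Gamma)$ and $r>0$.
\begin{enumerate}[{\normalfont(i)}]
\item We have $\sup_{B_r}u^2\le4rD+2M/|B_r|$.
\item If $\Gamma$ has no leaves, then $\sum_{|x|=r}u(x)^2\le2\sqrt{DM}$.
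\item If $\Gamma\in\C_p$ and $\gamma>1$, then
\[
\alpha\int_{|x|\ge r}Vu^2\le\tfrac14D+C\alpha^pr^{-\sigma_p}M .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
|u(x)-u(y)|^2\le\dist(x,y)\,D .
\end{equation}
So $u(x)^2\le4rD+2u(y)^2$ for $x,y\in B_r$, and averaging over $y$ gives
(i). For (ii), choose an outgoing half-line from each $x$ with $|x|=r$.
These half-lines are disjoint, and $u(x)^2$ is at most the integral of
$2|uu'|$ over the one starting at $x$. Part (iii) is immediate for $p=1$.
For $p=2$, its left side is at most $C\alpha r^{1-\gamma}\sqrt{DM}$ by (ii),
and Young's inequality applies.
\end{proof}

\subsection{Real Trees and Scaling Limits}\label{sec:real}

By a \emph{measured tree} we mean a rooted real tree $\T$ whose closed balls
are compact, together with a Radon measure $\mu$. It is \emph{one-ended} if
exactly one half-line starts at the root.

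We say that $(\T_n,\mu_n)\to(\T,\mu)$ if all these trees embed isometrically
in one metric space with compact closed balls, so that the following hold:
the roots converge; every point of $\T$ is a limit of points $x_n\in\T_n$;
every accumulation point of a sequence $x_n\in\T_n$ lies in $\T$; and
$\mu_n\to\mu$ vaguely. This is Gromov--Hausdorff-vague convergence. It is
induced by a separable metric \cite{alw}.

For $u$ absolutely continuous on each segment of $\T$, let $D[u]$ be the
supremum of $\int_Fu'^2\,dx$ over finite subtrees $F$. Then
\eqref{eq:holder} remains valid. Given a second measure $\nu$, put
\[
h_\lambda[u]=D[u]+\lambda\int u^2\,d\mu-\int u^2\,d\nu .
\]
Let $\lambda_k^0(\T,\nu)$ be the supremum of those $\lambda\ge0$ for which
$h_\lambda$ is negative definite on a $k$-dimensional space of compactly
supported functions with $D<\infty$. Here $\sup\emptyset=0$. Define
$\lambda_k^1(\T,\nu)$ in the same way, with the added condition $u(o)=0$.
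The limits in Theorem \ref{thm:random} correspond to
$\nu=|x|^{-\gamma}\mu$.

\begin{defn}\label{def:limit}
Let $\Gamma^R$ be the tree $\Gamma$ with the metric $R^{-1}\dist$ and the
measure $R^{-d}dx$. A random metric tree $\Gamma$ has a \emph{scaling limit
of dimension} $d$ if $\Ex|B_r|\lesssim r^d$ for $r\ge1$, and $\Gamma^R$
converges in distribution as $R\to\infty$ to a one-ended measured tree
$(\T,\mu)$ with $\mu\ne0$.
\end{defn}

We quote the following results. In both, every edge has length one.

\begin{prop}\label{prop:examples}
\leavevmode
\begin{enumerate}[{\normalfont(i)}]
\item A Galton--Watson tree with offspring mean one and finite positive
variance, conditioned to survive in the sense of Kesten \cite{kesten}, has a
scaling limit of dimension $2$.
\item The uniform spanning tree of $\mathbb Z^2$, with its intrinsic metric,
has a scaling limit of dimension $8/5$.
\end{enumerate}
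\end{prop}

In (i), generation $n$ has expected size $1+nv$, where $v$ is the variance.
The limit is Aldous' self-similar continuum random tree, up to a constant
factor in the measure; see \cite{aldous,duquesne,alw}. In (ii), the volume
bound follows from \cite{bm,lawler}. Tightness and the properties of the
limit are proved in \cite{bck}, and convergence follows from \cite{hs}.
These papers use the counting measure on the vertices. It has the same limit
as the length measure, as one sees by moving the mass of each edge to its
outer endpoint.

\begin{lem}\label{lem:cutoff}
Let $\T$ be a measured tree and $r>0$. Let $N(r)$ be the number of points
with $|x|=2r$ that lie between $o$ and a point with $|y|=3r$. There is a
function $\eta_r:\T\to[0,1]$ with $\eta_r=1$ on $B_r$, $\eta_r=0$ outside
$B_{3r}$, and $D[\eta_r]\le N(r)/r$. Moreover, $N(r)$ is finite, and it
stays bounded along any convergent sequence of measured trees.
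\end{lem}

\begin{proof}
Choose one $y$ for each of the points $x$. The chosen points are
$2r$-separated and lie in a compact ball, which proves the last sentence.
Let $\pi$ be the nearest point projection onto the subtree spanned by $o$
and the points $x$. Then $\eta_r(z)=\chi(|\pi(z)|/r)$ has the stated
properties.
\end{proof}

\section{Estimates of the Eigenvalues}\label{sec:estimates}

\begin{proof}[Proof of Theorem \ref{thm:extreme}]
Let $I(r)=\int_{B_r}V$. On any metric tree, Lemma \ref{lem:basic}(i) gives
\[
\alpha\int Vu^2\le4\alpha rI(r)D
+\Big(\frac{2\alpha I(r)}{|B_r|}+C\alpha r^{-\gamma}\Big)M .
\]
Hence
\begin{equation}\label{eq:upper}
4\alpha rI(r)\le1\quad\Longrightarrow\quad
E_1(\alpha)\le\frac1{2r|B_r|}+C\alpha r^{-\gamma}.
\end{equation}
Take $r=\varepsilon\rho$ with $\varepsilon<1$ fixed. Since
$A(r)\gtrsim r^{d-\gamma}$ for $r\ge1$, we have
\begin{equation}\label{eq:small}
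\alpha r^{d+1-\gamma}\lesssim\alpha rA(r)\le\varepsilon .
\end{equation}
For $\Gamma\in\C_1$ we have $I(r)\asymp A(r)$ and $|B_r|\asymp r^d$. So for
small $\varepsilon$, \eqref{eq:upper} yields $E_1\lesssim\rho^{-(d+1)}$.

Now let $\Gamma\in\C_2$. Average the inequality $u(x)^2\le4rD+2u(y)^2$ over
the $g(r)$ points $y$ with $|y|=r$, and use Lemma \ref{lem:basic}(ii). This
gives
\[
\sup_{B_r}u^2\le4rD+Cr^{1-d}\sqrt{DM}\le Cr\big(D+r^{-2d}M\big).
\]
Thus $\alpha\int_{B_r}Vu^2\le C\varepsilon(D+r^{-2d}M)$. By
\eqref{eq:small}, $\alpha^2r^{2-2\gamma}\lesssim r^{-2d}$. Adding the bound
of Lemma \ref{lem:basic}(iii) and taking $\varepsilon$ small, we get
$E_1\lesssim\rho^{-2d}$.

For the reverse bounds, start from the half-line $[0,\infty)$. At each point
$2^j$, $j\ge0$, attach $\lceil2^{j(d-1)}\rceil$ branches. They have length
$2^j$ if $p=1$ and are infinite if $p=2$. The resulting tree belongs to
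$\C_p$.

Let $r$ be a power of two with $K\rho\le r<2K\rho$. Put $u(t)=\chi(t/r)$ on
the half-line. On the branches attached in $[0,r]$, put $u=1$ if $p=1$, and
$u=\exp(-s/r^d)$ if $p=2$, where $s$ is the arc length along the branch. On
the other branches put $u=0$. Then
\[
D\lesssim r^{-1},\qquad\alpha\int Vu^2\gtrsim\alpha A(r)\ge Kr^{-1}.
\]
For large $K$ it follows that $E_1\gtrsim(rM)^{-1}$. Finally,
$M\lesssim r^d$ if $p=1$, and $M\lesssim r^{2d-1}$ if $p=2$.
\end{proof}

From here until the end of Section \ref{sec:construction} we assume that
$1<\gamma<\min\{d,2\}$. We fix $k$ and write $R=\alpha^{-1/(2-\gamma)}$.

\begin{lem}\label{lem:lower}
On every $\Gamma\in\C_1$ we have $E_k(\alpha)\gtrsim\alpha^{2/(2-\gamma)}$.
\end{lem}

\begin{proof}
Fix non-zero Lipschitz functions $\varphi_1,\dots,\varphi_k$ with disjoint
compact supports in $(0,\infty)$. For $\ell\ge1$, each function
$u=\varphi_i(|x|/\ell)$ satisfies
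\[
D\lesssim\ell^{d-2},\qquad M\lesssim\ell^d,\qquad
\int Vu^2\gtrsim\ell^{d-\gamma}.
\]
Take $\ell=KR$ with $K$ large and apply the min-max principle.
\end{proof}

On trees without leaves, \eqref{eq:mono} improves by a full power of
$\alpha$.

\begin{lem}\label{lem:doubling}
Let $\Gamma\in\C_2$. There are $C,\alpha_0>0$ such that
\[
\lambda^2E_k(\alpha)\le CE_k(16\lambda\alpha)
\qquad\text{whenever }\lambda\ge1,\ 0<\lambda\alpha\le\alpha_0 .
\]
\end{lem}

\begin{proof}
Put $L=E_k(\alpha)^{-1/2}$ and $\ell=L/\lambda$, so that the left side is
$\ell^{-2}$. Let $u$ lie in the span of the first $k$ eigenfunctions. Then
\[
Q:=D+L^{-2}M\le\alpha\int Vu^2 .
\]
By Lemma \ref{lem:basic}(ii), $\sum_{|x|=t}u(x)^2\le LQ$ for every $t$.
Integrating in $t$ gives
\[
\int_{B_{2\ell}}u^2\le2\ell LQ,\qquad
\alpha\int_{|x|\ge\ell}Vu^2\le C_0\lambda\alpha\ell^{2-\gamma}Q ,
\]
where $C_0$ depends only on $V$. If $C_0\lambda\alpha\ell^{2-\gamma}>1/2$,
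then $\ell^{-2}\le(2C_0\lambda\alpha)^{2/(2-\gamma)}$, and the claim follows
from Lemma \ref{lem:lower}.

Otherwise $Q\le2\alpha\int_{B_\ell}Vu^2$. The linear map
$u\mapsto v=\chi(|x|/\ell)u$ is then injective on our space, and
\[
D[v]+\ell^{-2}M[v]\le2D+3\ell^{-2}\int_{B_{2\ell}}u^2
\le(2+6\lambda)Q\le16\lambda\alpha\int Vv^2 .
\]
By the min-max principle, $E_k(16\lambda\alpha)\ge\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Theorem \ref{thm:extreme} and Lemma \ref{lem:lower} show that $E_k$
satisfies (ii). For $p=1$, take $e=E_k$ and use \eqref{eq:mono}. For $p=2$,
take
\[
e(\alpha)=\alpha^2\sup_{0<a\le\alpha}a^{-2}E_k(a).
\]
This function satisfies (i). By Lemma \ref{lem:doubling} and
\eqref{eq:mono}, with $C\ge1$,
\[
E_k(\alpha)\le e(\alpha)\le CE_k(16\alpha)\le E_k(16C\alpha).
\]
So $e$ is equivalent to $E_k$, and it inherits (ii).
\end{proof}

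\section{Trees with a Prescribed Weak Coupling Law}\label{sec:construction}

We start from a regular tree, which binds as weakly as possible. At every
dyadic distance we then add subtrees that begin to bind at a prescribed
coupling.

Let $\Gamma_0$ be the tree with one edge at the root, in which every branch
splits in two at the distances $2^{i/(d-1)}$, $i\ge0$. It belongs to $\C_2$.
For $d\le2$, the first inequality below also follows from \cite{eek}.

\begin{lem}\label{lem:regular}
For small $\alpha$ and $u\in H^1(\Gamma_0)$,
\[
\alpha\int_{\Gamma_0}Vu^2\le\tfrac14D+CR^{-2}M,\qquad
u(o)^2\le C\omega\,(D+R^{-2}M),
\]
where $\omega=\int_0^{2R}(1+t)^{1-d}\,dt$. Moreover, $\omega/\rho\to0$ as
$\alpha\to0+$.
\end{lem}

\begin{proof}
Choose a half-line $x(t)$ from the root by tossing a fair coin at each
vertex. Then $\int_{\Gamma_0}\varphi=\Ex\int_0^\infty\varphi(x(t))g(t)\,dt$
for all $\varphi\ge0$. For $\ell\ge1$ let $f(t)=\chi(t/\ell)u(x(t))$, so
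that
\begin{equation}\label{eq:ray}
\Ex\int_0^\infty f'^2(1+t)^{d-1}\,dt\lesssim D+\ell^{-2}M .
\end{equation}
Integration by parts gives
\[
(d-\gamma)\int_0^\infty f^2(1+t)^{d-1-\gamma}\,dt
\le2\int_0^\infty|ff'|(1+t)^{d-\gamma}\,dt .
\]
By the Cauchy--Schwarz inequality, and since $f$ vanishes beyond $2\ell$,
\[
\int_0^\infty f^2(1+t)^{d-1-\gamma}\,dt
\lesssim\ell^{2-\gamma}\int_0^\infty f'^2(1+t)^{d-1}\,dt .
\]
Take expectations, and use $V\lesssim\ell^{-\gamma}$ outside $B_\ell$. We
get $\int_{\Gamma_0}Vu^2\lesssim\ell^{2-\gamma}D+\ell^{-\gamma}M$. The first
claim follows with $\ell=\varepsilon R$ and $\varepsilon$ small.

For the second claim, take $\ell=R$ and combine \eqref{eq:ray} with
$f(0)^2\le\omega\int f'^2(1+t)^{d-1}\,dt$. Finally, $\omega\lesssim\log R$
if $d\ge2$. If $d<2$, then $\omega\lesssim\alpha^{-(2-d)/(2-\gamma)}$. This
is $o(\rho)$, because
\[
(2-d)(d+1-\gamma)-(2-\gamma)=(d-1)(\gamma-d)<0.\qedhere
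\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Let $e$ satisfy (i) and (ii) on $(0,\alpha_0]$. Define $r(\alpha)$ by
$e(\alpha)=\alpha^pr(\alpha)^{-\sigma_p}$. For both values of $p$, the two
conditions say that $r$ is non-increasing and
\begin{equation}\label{eq:r}
\alpha^{-\frac1{d+1-\gamma}}\lesssim r(\alpha)
\lesssim\alpha^{-\frac1{2-\gamma}} .
\end{equation}

\emph{The tree.} Let $r_j=2^j$. For all large $j$, say $j\ge j_0$, put
\[
b_j=\inf\{\alpha\le\alpha_0:r(\alpha)\le r_j\},\qquad
n_j=\big\lceil b_j^{-1}r_j^{\gamma-2}\big\rceil .
\]
By \eqref{eq:r}, $r_j^{-(d+1-\gamma)}\lesssim b_j\lesssim r_j^{-(2-\gamma)}$.
Therefore
\begin{equation}\label{eq:n}
1\le b_jn_jr_j^{2-\gamma}\le C,\qquad n_j\lesssim r_j^{d-1}.
\end{equation}
A \emph{broom} of order $j$ is a stem of length $r_j$ with $n_j$ branches at
its far end. The branches have length $r_j$ if $p=1$ and are infinite if
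$p=2$. Fix a half-line from the root of $\Gamma_0$, and let $x_j$ be its
point with $|x_j|=r_j$. Attach $k$ brooms of order $j$ at each $x_j$,
$j\ge j_0$. By \eqref{eq:n}, the resulting tree $\Gamma$ belongs to $\C_p$.

\emph{Lower bound.} Let $K$ be a large constant, and choose $j$ with
$r(\alpha/K)\le r_j<2r(\alpha/K)$. Then $b_j\le\alpha/K$, so \eqref{eq:n}
gives
\[
X:=\alpha n_jr_j^{1-\gamma}\ge K/r_j .
\]
Let $u$ vanish outside one broom of order $j$, and let it grow linearly from
$0$ to $1$ along the stem.

If $p=1$, put $u=1$ on the branches. Then $D=1/r_j\le X/K$ and
$M\le2n_jr_j$.

If $p=2$, put $u=\exp(-s/L)$ on the branches, with
$L=K'\alpha^{-1}r_j^{\gamma-1}$. By \eqref{eq:r}, we can choose $K'\ge K$,
depending on $K$, so that $L\ge r_j$. Then $D=1/r_j+n_j/(2L)\le2X/K$ and
$M\le2n_jL$.

In both cases $\alpha\int Vu^2\ge cX$, with $c$ independent of $K$. Fix
$K\ge4/c$. The $k$ brooms give $k$ test functions with disjoint supports, up
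to the point $x_j$ where they vanish. Hence
\begin{equation}\label{eq:below}
E_k(\alpha)\ge\frac{cX}{2M}\gtrsim\alpha^pr_j^{-\sigma_p}\gtrsim e(\alpha/K).
\end{equation}

\emph{Upper bound.} Let $K\ge1$ be a new large constant. The constants $C$
below do not depend on it. Put $r_*=r(K\alpha)$ and
$J=\{j\ge j_0:r_j<r_*\}$. Since $r$ is non-increasing, $b_j\ge K\alpha$ for
$j\in J$. By \eqref{eq:r} and \eqref{eq:n},
\begin{equation}\label{eq:eps}
\alpha r_*^{2-\gamma}\le\frac CK,\qquad
\varepsilon_j:=\alpha n_jr_j^{2-\gamma}\le\frac CK\quad(j\in J).
\end{equation}
Let $u\in H^1(\Gamma)$. Lemmas \ref{lem:basic}(iii) and \ref{lem:regular}
control its potential energy outside $B_{r_*}$ and on $\Gamma_0$. It remains
to treat the parts of the brooms that lie in $B_{r_*}$. Only orders $j\in J$
contribute.

Let $F$ be a broom of such an order, let $y$ be the far end of its stem, and
let $D_F=\int_Fu'^2$. At a point of a branch that lies in $B_{r_*}$, at
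distance $s$ from $y$, we have $V\le Cr_*^{2-\gamma}s^{-2}$. We apply
Hardy's inequality to $u-u(y)$ on each branch. On the stem, including at
$y$, we use $u^2\le2u(x_j)^2+2r_jD_F$. Since
$\int_FV\le Cn_jr_j^{1-\gamma}$, \eqref{eq:eps} gives
\[
\alpha\int_{F\cap B_{r_*}}Vu^2\le\frac CKD_F
+C\frac{\varepsilon_j}{r_j}\Big(\big(u(x_j)-u(o)\big)^2+u(o)^2\Big).
\]
We now sum over the brooms. Let $\tau_i^2$ be the integral of $u'^2$ between
$x_{i-1}$ and $x_i$, where $x_{-1}=o$. Then
$|u(x_j)-u(o)|\le\sum_{i=0}^j2^{i/2}\tau_i$, and Young's inequality for
convolutions gives
\[
\sum_jr_j^{-1}\big(u(x_j)-u(o)\big)^2\le CD .
\]
For the coefficient of $u(o)^2$, we use \eqref{eq:n} and \eqref{eq:eps} and
split the sum at $r_j=\rho$:
\[
\sum_{j\in J}\frac{\varepsilon_j}{r_j}
\le C\sum_j\min\{\alpha r_j^{d-\gamma},r_j^{-1}\}\le\frac C\rho .
\]
Bounding $u(o)^2$ by Lemma \ref{lem:regular} and collecting all terms, we
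find
\[
\alpha\int_\Gamma Vu^2\le\Big(\frac12+\frac CK+\frac{C\omega}\rho\Big)D
+C\big(R^{-2}+\alpha^pr_*^{-\sigma_p}\big)M .
\]
The coefficient of $D$ is less than one for large $K$ and small $\alpha$. By
(ii), $R^{-2}\lesssim e(K\alpha)$. Hence $E_1(\alpha)\lesssim e(K\alpha)$.

By (i), $\lambda e(\alpha)\le e(\lambda\alpha)$ for $\lambda\ge1$. So the
constant factors here and in \eqref{eq:below} can be moved into the argument
of $e$. Thus $E_k$ is equivalent to $e$.
\end{proof}

\section{Reduction to an Operator on the Limit Tree}\label{sec:random}

The proof of Theorem \ref{thm:random} rests on the following deterministic
statement, which is proved in the Appendix.

\begin{prop}\label{prop:cont}
Let $(\T_n,\mu_n)\to(\T,\mu)$, where $\T$ is one-ended, $\mu\neq0$ and
$\mu(\{o\})=0$. Let $\gamma>0$, and let $W_n\ge0$ be bounded measurable
functions with $W_n(t)\to t^{-\gamma}$ uniformly on $[\delta,\infty)$ for
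each $\delta>0$. Put $\nu_n=W_n(|x|)\mu_n$ and $\nu=|x|^{-\gamma}\mu$.
Suppose that $m\in\{0,1\}$ and
\begin{equation}\label{eq:ui}
\lim_{\delta\to0}\limsup_{n\to\infty}\int_{B_\delta}|x|^m\,d\nu_n=0 .
\end{equation}
Then the following holds for every $k$.
\begin{enumerate}[{\normalfont(i)}]
\item $\lambda_k^m(\T_n,\nu_n)\to\lambda_k^m(\T,\nu)<\infty$.
\item If $m=1$ and $\nu_n(B_1)\to\infty$, then
$\lambda_{k+1}^0(\T_n,\nu_n)\to\lambda_k^1(\T,\nu)$.
\end{enumerate}
\end{prop}

In the rest of this section $\Gamma$ is as in Theorem \ref{thm:random}. By
Definition \ref{def:limit}, the law of $(\T,\mu)$ is unchanged when
distances are multiplied by $c>0$ and $\mu$ by $c^d$. The probability that
$\mu(B_r)=0$ is therefore independent of $r$. It is zero, since $\mu\ne0$.
Fatou's lemma gives $\Ex\mu(B_r)\lesssim r^d$, so $\mu(\{o\})=0$ almost
surely.

\begin{lem}\label{lem:tight}
As $r\to\infty$, the variables $N(r)$, $(r^{-d}|B_r|)^{\pm1}$ and, if
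$\gamma\ge d$, $(I(r)/A(r))^{\pm1}$ are bounded in probability.
\end{lem}

\begin{proof}
For $N(r)$ and $r^d/|B_r|$, use Skorokhod's representation theorem together
with Lemma \ref{lem:cutoff} and $\mu(B_1)>0$. The variables $r^{-d}|B_r|$
and $I(r)/A(r)$ have bounded expectations, the latter by summation over
dyadic shells.

It remains to bound $I(r)$ from below. If $\gamma>d$, use $I(r)\ge I(1)>0$.
If $\gamma=d$, then
\[
I(r)\gtrsim\sum_{1\le2^j\le r}2^{-jd}|B_{2^j}| .
\]
Given $\varepsilon>0$, choose $\delta>0$ so that each term is less than
$\delta$ with probability at most $\varepsilon$. By Markov's inequality,
with probability at least $1-2\varepsilon$, half or more of the terms are at
least $\delta$. On that event $I(r)\gtrsim\delta\log r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
\emph{Convergence.} Let $m=0$ in case (i) and $m=1$ in case (ii). Let
$\alpha_n\to0$, and put
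\[
R_n=\alpha_n^{-1/(d+1-\gamma)},\qquad\T_n=\Gamma^{R_n},\qquad
W_n(t)=R_n^\gamma V(R_nt).
\]
After multiplication by $R_n$, the form $D+EM-\alpha_n\int Vu^2$ becomes the
form $h_\lambda$ on $\T_n$ with $\lambda=R_n^{d+1}E$. Compactly supported
functions are dense in $H^1(\Gamma)$, so
\[
\alpha_n^{-\beta_1}E_k(\alpha_n)=\lambda_k^0(\T_n,\nu_n).
\]
By Skorokhod's theorem we may assume that $\T_n\to\T$ almost surely. It
suffices to check the remaining hypotheses of Proposition \ref{prop:cont}
almost surely along a subsequence.

Let $Y_n=\int\chi(|x|)|x|^m\,d\nu_n$. Let $Y_{n,\delta}$ be the same
integral with the extra factor $1-\chi(|x|/\delta)$. Define $Y$ and
$Y_\delta$ in the same way on $\T$. Then $Y_{n,\delta}\to Y_\delta$ almost
surely. Summing the bound $\Ex|B_r|\lesssim r^d$ over dyadic shells gives
\[
\limsup_n\Ex(Y_n-Y_{n,\delta})+\Ex(Y-Y_\delta)\lesssim\delta^{d+m-\gamma},
\]
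and the exponent is positive. So $Y<\infty$ and $Y_n\to Y$ in probability,
hence almost surely along a subsequence. Along it,
$Y_n-Y_{n,\delta}\to Y-Y_\delta$, which implies \eqref{eq:ui}.

In case (ii), $\nu_n(B_1)=R_n^{\gamma-d}I(R_n)\to\infty$ in probability by
Lemma \ref{lem:tight}. We pass to a further subsequence. Proposition
\ref{prop:cont} now gives the stated convergence and the finiteness of the
limits.

\emph{Positivity of the limits.} On $\T$, consider
$\varphi_r=\eta_{Kr}-\eta_r$ with $K>3$. This function is supported in
$\{r\le|x|\le3Kr\}$ and equals one on $B_{Kr}\setminus B_{3r}$. By scale
invariance, the laws of
\[
rD[\varphi_r]\qquad\text{and}\qquad r^{\gamma-d}\int\varphi_r^2\,d\nu
\]
do not depend on $r$. Given $\varepsilon>0$, the second variable is positive
with probability greater than $1-\varepsilon$ when $K$ is large. Indeed,
$\mu(B_K)$ has the law of $K^d\mu(B_1)$.

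Since $\gamma<d+1$, it follows that $h_0[\varphi_r]<0$ with probability at
least $1-\varepsilon$ for all large $r$. By Fatou's lemma, with at least
this probability it happens for infinitely many $r=(4K)^i$. The
corresponding functions have disjoint supports, so $\lambda_k^m>0$ for every
$k$. Now let $\varepsilon\to0$.

\emph{Part} (iii). For the upper bound, use \eqref{eq:upper},
\eqref{eq:small} and Lemma \ref{lem:tight}, with $r=\varepsilon\rho$ and
$\varepsilon$ small. For the lower bound, the test function $\eta_r$ gives
\[
E_1(\alpha)\ge\frac{\alpha rI(r)-N(r)}{r|B_{3r}|}.
\]
Take $r=K\rho$, so that $\alpha rA(r)\ge K$. By Lemma \ref{lem:tight}, if
$K$ is large, the right side is at least a constant times $\rho^{-(d+1)}$
with probability as close to one as we wish.
\end{proof}

\appendix
\section{Appendix: Convergence of Eigenvalues on Real Trees}

\subsection{The Energy on Finite Sets}

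For a finite set $S\subset\T$, let $D_S[u]$ be the least energy of a
function that agrees with $u$ on $S$. The minimizer depends linearly on $u$.
We claim that
\begin{equation}\label{eq:dual}
D_S[u]=\max_{\sum a_x=0}\Big(2\sum_{x\in S}a_xu(x)
+\frac12\sum_{x,y\in S}a_xa_y\dist(x,y)\Big).
\end{equation}
To see this, orient the subtree spanned by $S$ away from one of its points.
Let $\theta_a(z)$ be the sum of the $a_x$ over the points $x$ beyond $z$.
Then
\[
\sum_xa_xu(x)=\int\theta_au',\qquad
\int\theta_a^2=-\frac12\sum_{x,y}a_xa_y\dist(x,y).
\]
So both sides of \eqref{eq:dual} equal the squared norm of the orthogonal
projection of $u'$ onto the space of all $\theta_a$.

The form $\int\theta_a^2$ is positive definite in $a$. Hence $D_S[u]$
depends continuously on the values of $u$ and on the distances between the
distinct points of $S$. Also, $D[u]=\sup_SD_S[u]$, by the characterization
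of $H^1$ on an interval through difference quotients.

\subsection{Proof of Proposition \ref{prop:cont}}

For functions $u_n$ on $\T_n$ and $u$ on $\T$, write $u_n\to u$ if
$u_n(x_n)\to u(x)$ whenever $x_n\to x$. When $m=1$, the functions in the
first three steps vanish at the root. The forms on $\T_n$ are denoted by
$h_\lambda^n$.

\emph{Step 1: passing to the limit.} Suppose that $u_n\to u$ and that
$D[u_n]+\int u_n^2\,d\mu_n$ is bounded. Then
\begin{equation}\label{eq:lsc}
\begin{gathered}
D[u]\le\liminf D[u_n],\qquad\int u^2\,d\mu\le\liminf\int u_n^2\,d\mu_n,\\
\int u^2\,d\nu=\lim\int u_n^2\,d\nu_n .
\end{gathered}
\end{equation}
The first relation follows from \eqref{eq:dual}, and the second from vague
convergence. For the third, vague convergence handles the region
$\delta\le|x|\le r$, after inserting a continuous cut-off. The region
$|x|\ge r$ contributes at most $Cr^{-\gamma}+o(1)$. In $B_\delta$ we have
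$u_n^2\le C|x|^m$ by \eqref{eq:holder}, so \eqref{eq:ui} applies. The same
bounds hold on $\T$, since \eqref{eq:ui} implies
$\int_{B_\delta}|x|^m\,d\nu\to0$.

This last fact also shows that $\lambda_1^m(\T,\nu)<\infty$. Indeed,
\eqref{eq:holder} and $\mu\ne0$ give $u^2\le C|x|^m(D[u]+\int u^2\,d\mu)$ on
$B_1$. Hence, for small $\delta$,
\[
\int u^2\,d\nu\le D[u]+(1+\delta^{-\gamma})\int u^2\,d\mu .
\]

\emph{Step 2: the lower bound.} Let $h_\lambda$ be negative definite on a
$k$-dimensional space $U$ of functions supported in $B_r$. Choose a dense
sequence of distinct points $z_1=o,z_2,\dots$ in $\T$, and points
$z_{i,n}\in\T_n$ with $z_{i,n}\to z_i$. Let $z_{1,n}$ be the root.

For fixed $l$ and large $n$, let $P_n^lu$ be the function of least energy on
$\T_n$ with the values $u(z_i)$ at $z_{i,n}$, $i\le l$. By \eqref{eq:dual},
\[
D[P_n^lu]\to D_{\{z_1,\dots,z_l\}}[u]\le D[u],
\]
uniformly on bounded subsets of $U$. Letting $l=l(n)$ tend to infinity
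slowly, we obtain linear maps $P_n$ with $\limsup D[P_nu]\le D[u]$. By
\eqref{eq:holder}, $P_nu\to u$.

Put $u_n=\eta_rP_nu$, where $\eta_r$ is given by Lemma \ref{lem:cutoff} on
$\T_n$. The energies $D[\eta_r]$ are bounded, and $P_nu\to0$ uniformly on
$\{r\le|x|\le3r\}$. Hence $u_n\to u$ and $\limsup D[u_n]\le D[u]$. The
supports are bounded, so $\int u_n^2\,d\mu_n\to\int u^2\,d\mu$. With
\eqref{eq:lsc} this gives
\[
\limsup h_\lambda^n[u_n]\le h_\lambda[u].
\]
These are uniformly bounded quadratic forms on $U$, so the estimate is
uniform on its unit sphere. Thus
$\liminf\lambda_k^m(\T_n,\nu_n)\ge\lambda_k^m(\T,\nu)$.

\emph{Step 3: the upper bound.} Let
$0<\lambda<\limsup\lambda_k^m(\T_n,\nu_n)$. Along a subsequence,
$h_\lambda^n$ is negative definite on a $k$-dimensional space. Choose a
basis of it that is orthonormal for the form $D[u]+\lambda\int u^2\,d\mu_n$.

By \eqref{eq:holder} the basis functions are equicontinuous. They are
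locally bounded because $\mu\ne0$. By the Arzel\`a--Ascoli theorem they
converge along a further subsequence. By \eqref{eq:lsc}, every combination
$u$ of the limits with a unit coefficient vector satisfies
\[
D[u]+\lambda\int u^2\,d\mu\le1\le\int u^2\,d\nu<\infty .
\]
In particular, $\int u^2\,d\mu>0$. So the limits span a $k$-dimensional
space on which $h_{\lambda'}$ is negative definite for each
$\lambda'<\lambda$.

It remains to make the supports compact. Let $\pi$ be the projection onto
the unique half-line of $\T$ from $o$, and let $\psi_r=\chi(|\pi(x)|/r)$.
This function has compact support, since otherwise compactness of balls
would produce a second half-line. Along the half-line, $u(t)^2=o(t)$ because
$D[u]<\infty$. The energy of $u$ on $\{|\pi(x)|\ge r\}$ tends to zero for
the same reason. Hence
\[
D[(1-\psi_r)u]\le o(1)+\frac2{r^2}\int_r^{2r}u(t)^2\,dt\to0,
\qquad r\to\infty .
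\]
By dominated convergence, $h_{\lambda'}[\psi_ru]\to h_{\lambda'}[u]$. So
$\lambda_k^m(\T,\nu)\ge\lambda'$, which completes the proof of (i).

\emph{Step 4: proof of} (ii). The condition $u(o)=0$ has codimension one, so
$\lambda_{k+1}^0\le\lambda_k^1$ on $\T_n$. For the converse, take $U$,
$\lambda$ and $u_n$ as in Step 2, and add the function
$\varphi_n=\nu_n(B_1)^{-1/2}\eta_1$.

The quantities $D[\eta_1]$, $\mu_n(B_3)$ and $\nu_n(B_3\setminus B_1)$ are
bounded, so $h_\lambda^n[\varphi_n]\to-1$. In the mixed term
$h_\lambda^n[u_n,\varphi_n]$, everything tends to zero for fixed $\delta<1$,
except possibly
\[
\Big|\int_{B_\delta}u_n\varphi_n\,d\nu_n\Big|
\le\Big(\int_{B_\delta}u_n^2\,d\nu_n\Big)^{1/2}
\le C\Big(\int_{B_\delta}|x|\,d\nu_n\Big)^{1/2}.
\]
By \eqref{eq:ui}, the mixed term therefore tends to zero. So for large $n$,
$h_\lambda^n$ is negative definite on a space of dimension $k+1$. This
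proves (ii).\qed

\end{document}
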